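\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,enumerate,stmaryrd}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\as}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Asymptotic morphisms without separability]{Asymptotic morphisms of
non-separable $C^*$-algebras:\\ composition and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
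The $E$-theory of Connes--Higson uses separability to compose asymptotic
morphisms, and that of Guentner--Higson--Trout uses it to obtain exact
sequences. We show that neither use can be avoided. Asymptotic morphisms out of
an algebra of density less than the bounding number $\fb$ can always be composed.
At density $\fb$ there are two asymptotic morphisms of commutative algebras whose
composite on $K$-theory is induced by no asymptotic morphism, and the tower of
homotopy sets defining the Guentner--Higson--Trout category need not stabilise at
any stage. After suspension and stabilisation, we exhibit a pair for which the
existence of such a composite is equivalent to that of a $\lambda$-set of size
continuum, and so is independent of ZFC. Finally, we give in ZFC an extension of
one contractible commutative $C^*$-algebra by another on which the
Guentner--Higson--Trout theory is half-exact in neither variable.
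\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the role of separability in the $E$-theory of Connes
and Higson~\cite{CH}. An \emph{asymptotic morphism} from $A$ to $B$ is a
$*$-homomorphism $A\to\fA B$, where $\fA B$ is the algebra of bounded continuous
functions $[1,\infty)\to B$ modulo those vanishing at infinity. If $\fA$ were a
monad, such maps would compose as in any Kleisli category. As it is, maps
$A\to\fA B$ and $B\to\fA C$ yield only a map $A\to\fA^2C$, which involves two
parameters rather than one. There have been three kinds of response to this.
\begin{enumerate}[(i)]
\item Connes and Higson assume separability, and eliminate one parameter by
letting it grow slowly with the other.
\item Guentner, Higson and Trout~\cite{GHT} keep all the parameters. They form
sets $\as{A,B}_n$ of homotopy classes of maps $A\to\fA^nB$, whose colimits are
the hom-sets of a category of all $C^*$-algebras. They show that the colimit is
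attained at $n=1$ when $A$ is separable, and they obtain the exact sequences of
$E$-theory under separability hypotheses. This framework is developed further
in~\cite{Makeev}.
\item Wulff~\cite{Wulff} replaces the real parameter by asymptotics over directed
sets, and Bunke~\cite{Bunke} extends the separable theory by Kan extension. Both
obtain exact theories on all $C^*$-algebras. (For the related question of
Kasparov products, see~\cite{Choi}.)
\end{enumerate}

This leaves open whether the hypotheses in (i) and (ii) are needed for the
results, or only for their proofs. Wulff motivates his construction by the
potential failure of the exact sequences in (ii). As far as we know, no example
has been given in which either they or the composition in (i) actually fail. Our
objective is to give such examples.

Our first main result, Theorem~\ref{thm:tower}, provides commutative
$C^*$-algebras $A$ and $C$ for which none of the maps
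$\as{A,C}_n\to\as{A,C}_{n+1}$ is injective or surjective. The failure of
surjectivity is visible in $K$-theory, so that no rule for composing asymptotic
morphisms can be compatible with the maps they induce on $K$-groups
(Corollary~\ref{cor:nocomp}). The algebras have density $\fb$, the bounding
number. This is optimal: Theorem~\ref{thm:below} shows that all these maps are
bijective when $A$ has smaller density.

The groups of $E$-theory are formed after suspending and tensoring with the
compact operators, and here a different obstruction is required. Our second main
result, Theorem~\ref{thm:lambda}, concerns an explicit pair of asymptotic
morphisms with commutative source and separable target. It shows that their
composite on $K$-theory is induced by an asymptotic morphism, before or after
suspension and stabilisation, precisely when there is a $\lambda$-set of
cardinality $2^{\aleph_0}$. Thus ZFC does not prove that the $E$-groups of (i)
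and (ii) agree. This is a consistency result only: we do not know whether they
differ for some pair of algebras in every model of ZFC.

Finally, in Section~\ref{sec:exact} we turn to exactness. Our third main result,
Theorem~\ref{thm:exact}, is again a theorem of ZFC. It shows that the theory in
(ii) fails excision for the ideal $c_0(\Gamma)\subset\ell^\infty(\Gamma)$ when
$\Gamma$ has the cardinality of the continuum, and that it is half-exact in
neither variable. In particular it differs from both of the theories in (iii).

\section{Background material on asymptotic morphisms}
We recall here what we need from~\cite{GHT}, and record how to compute the effect
of an asymptotic morphism on $K$-theory.

Homomorphisms are $*$-homomorphisms, not necessarily unital. We write $\K$ for
the compact operators on a separable infinite-dimensional Hilbert space and
$e\in\K$ for a rank one projection, and we put $SB=C_0((0,1),B)$ and
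$IB=C([0,1],B)$. The \emph{density} of an algebra is the least cardinality of a
dense subset. We put $\N=\{1,2,\dots\}$ and $\fc=2^{\aleph_0}$. The
\emph{bounding number} $\fb$ is the least cardinality of a family of functions
$\N\to\N$ that no single function eventually dominates. It is regular, satisfies
$\aleph_1\leqslant\fb\leqslant\fc$, and is consistently either equal to or
greater than $\aleph_1$; see~\cite{Blass}.

\subsection{The asymptotic category}
Let $\fT B=C_b([1,\infty),B)$ and $\fA B=\fT B/C_0([1,\infty),B)$, and let
$\alpha\colon B\to\fA B$ be the inclusion of the constant functions. For
$n\geqslant1$, an \emph{$n$-asymptotic morphism} from $A$ to $B$ is a
homomorphism $A\to\fA^nB$, and an \emph{$n$-homotopy} is a homomorphism
$A\to\fA^nIB$. When $n=1$ we drop the prefix. We use the following facts
from~\cite[Chapter~2]{GHT}.
\begin{itemize}
\item The functor $\fA$ preserves short exact sequences.
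\item Being $n$-homotopic is an equivalence relation. We write $\as{A,B}_n$ for
the set of classes.
\item Composition with $\alpha\colon\fA^nB\to\fA(\fA^nB)$ gives maps
$\as{A,B}_n\to\as{A,B}_{n+1}$. Their colimits $\as{A,B}$ are the hom-sets of a
category, in which the composite of $\varphi\colon A\to\fA^nB$ and
$\psi\colon B\to\fA^mC$ is $\fA^n(\psi)\circ\varphi$.
\end{itemize}
The $E$-theory of~\cite{GHT} is
\[
E(A,B)=\as{SA\otimes\K,SB\otimes\K},
\]
with zero element the class of the zero homomorphism. The definition
of~\cite{CH} uses $\as{SA\otimes\K,SB\otimes\K}_1$ instead.

\subsection{Lifts}
By the Bartle--Graves theorem $\fT$ preserves surjections, so that the canonical
map $\fT^nB\to\fA^nB$ is surjective. We call a preimage of an element a
\emph{lift} of it. We view elements of $\fT^nB$ as functions $f(t_1,\dots,t_n)$,
with $t_1$ the outermost variable. They are jointly continuous, and every bounded
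uniformly continuous function $[1,\infty)^n\to B$ is among them. The image of $f$
in $\fA^nB$ has norm
\[
\limsup_{t_1\to\infty}\cdots\limsup_{t_n\to\infty}\norm{f(t_1,\dots,t_n)}.
\]

We say that a statement holds for \emph{almost all} $t$, in $[1,\infty)^n$ or in
$\N^n$, if for all sufficiently large $t_1$, for all sufficiently large $t_2$,
and so on, it holds at $(t_1,\dots,t_n)$. A statement true for almost all
$t\in[1,\infty)^n$ is true for almost all $t\in\N^n$. A function $f$ lifts zero
just when, for each $\varepsilon>0$, we have $\norm{f(t)}<\varepsilon$ for almost
all $t$.

\subsection{The action on $K$-theory}
As $C_0([1,\infty),B)$ is contractible, $K_*(\fT B)\to K_*(\fA B)$ is invertible.
Its inverse followed by evaluation at $1$ is a natural map
$\ell\colon K_*(\fA B)\to K_*(B)$ with $\ell\circ K_*(\alpha)=1$. An
$n$-asymptotic morphism $\varphi$ therefore induces
$\varphi_*=\ell^n\circ K_*(\varphi)\colon K_*(A)\to K_*(B)$. This depends only on
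the class of $\varphi$ in $\as{A,B}$, and is functorial.

\begin{Lemma}\label{lem:K}
Let $\varphi\colon A\to\fA^nB$ be a homomorphism.
\begin{enumerate}[(i)]
\item If $g\in M_m(A)$ has $1+g$ invertible and $f$ lifts $\varphi(g)$, then for
almost all $t$ the element $1+f(t)$ is invertible, of class
$\varphi_*[1+g]\in K_1(B)$.
\item If $p\in A$ is a projection, $f$ lifts $\varphi(p)$ and $\varepsilon>0$,
then for almost all $t$ the element $f(t)$ is within $\varepsilon$ of a
projection of class $\varphi_*[p]\in K_0(B)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $n=1$. In (i), $1+f(t)$ is invertible with uniformly bounded inverse for $t$
beyond some $T$. So $t\mapsto1+f(\max(t,T))$ is an invertible lift of
$1+\varphi(g)$, and all its values have class $\varphi_*[1+g]$. In (ii),
functional calculus gives in the same way a projection in $\fT B$ lifting
$\varphi(p)$, and this differs from $f$ by a function tending to zero.

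For $n>1$, apply the case $n=1$ to the image of $f$ in $\fT\fA^{n-1}B$. Then, for
each large $t_1$, apply the inductive hypothesis to the resulting invertible
element or projection over $\fA^{n-1}B$. In (ii), use $\varepsilon/2$ at both
steps.
\end{proof}

\section{Composition below the bounding number}
We begin with the positive result. The homotopy in its proof is the one used for
separable algebras in~\cite[Theorem~2.16]{GHT}; all that changes is the choice of
the reparametrisation.

\begin{Lemma}\label{lem:slow}
Suppose given fewer than $\fb$ functions $f$, each belonging to some $\fT^2D$ and
lifting zero. There is a continuous $\rho\colon[1,\infty)\to[1,\infty)$ tending
to infinity such that each $f$ satisfies
\begin{equation}\label{eq:slow}
\sup\{\norm{f(u,v)}:k\leqslant u\leqslant\rho(v)\}\to0\qquad\text{as }k\to\infty.
\end{equation}
\end{Lemma}
\begin{proof}
The numbers
$\varepsilon_f(k)=1/k+\sup_{u\geqslant k}\limsup_v\norm{f(u,v)}$ decrease to
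zero. The set $\{f(u,\cdot):k\leqslant u\leqslant k+1\}$ is compact in $\fT D$,
so there is $g_f(k)\in\N$ with $\norm{f(u,v)}\leqslant\varepsilon_f(k)$ whenever
$u\in[k,k+1]$ and $v\geqslant g_f(k)$.

Choose a strictly increasing $g$ which eventually dominates every $g_f$. Let
$\rho$ be $1$ on $[1,g(1)]$, and thereafter piecewise linear with
$\rho(g(k))=k$. Fix $f$, and let $k\geqslant2$ be so large that $g\geqslant g_f$
from $k$ onwards. If $k\leqslant u\leqslant\rho(v)$, then
$v\geqslant g(\lfloor u\rfloor)\geqslant g_f(\lfloor u\rfloor)$, whence
$\norm{f(u,v)}\leqslant\varepsilon_f(k)$.
\end{proof}

\begin{Thm}\label{thm:below}
If $A$ has density less than $\fb$, then $\as{A,B}_n\to\as{A,B}_{n+1}$ is
bijective for every $B$ and every $n\geqslant1$.
\end{Thm}
\begin{proof}
Consider any $\theta\colon A\to\fA^2D$. Lifts of the images of a dense subset of
$A$ generate a $C^*$-subalgebra $P\subset\fT^2D$, of density less than $\fb$,
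which maps onto $\theta(A)$. Let $P_0$ be the kernel of this map. Since
\eqref{eq:slow} is preserved by norm limits, we may choose $\rho$ so that it
holds for all $f\in P_0$. For $f\in P$, put
\[
f^\rho(v)=f(\rho(v),v),\qquad Hf(u,v)(s)=f(\max(u,s\rho(v)),v).
\]
Then $f^\rho\in\fT D$. Also $Hf\in\fT^2ID$. Indeed, for $u,u'\in[1,R]$ and any
$a$, the numbers $\max(u,a)$ and $\max(u',a)$ are either equal, or lie in $[1,R]$
and differ by at most $|u-u'|$; so $Hf$ is continuous in $u$ uniformly in $v$ and
$s$.

By \eqref{eq:slow}, both $f^\rho$ and $Hf$ lift zero when $f\in P_0$. We thus
obtain homomorphisms $\theta^\rho\colon A\to\fA D$ and $A\to\fA^2ID$, the second
being a $2$-homotopy from $\theta$ to $\alpha\theta^\rho$.

Taking $D=\fA^{n-1}B$, and using the canonical map
$I\fA^{n-1}B\to\fA^{n-1}IB$, which commutes with evaluations, we obtain
surjectivity.

For injectivity, let $\varphi_0,\varphi_1\colon A\to\fA^nB$, and let $\theta$ be
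an $(n+1)$-homotopy between $\alpha\varphi_0$ and $\alpha\varphi_1$. Take
$D=\fA^{n-1}IB$, with evaluation maps $\pi_i\colon D\to\fA^{n-1}B$. For each $a$
in a dense subset of $A$ of cardinality less than $\fb$, choose $f\in P$ lifting
$\theta(a)$ and $f_i\in\fT\fA^{n-1}B$ lifting $\varphi_i(a)$. The functions
$\pi_if(u,v)-f_i(v)$ lift zero, and we may require $\rho$ to satisfy
\eqref{eq:slow} for these as well. Then $\fA(\pi_i)\theta^\rho=\varphi_i$ on a
dense subset, so $\theta^\rho$ is an $n$-homotopy from $\varphi_0$ to
$\varphi_1$.
\end{proof}

\section{Composition at the bounding number}
We now show that Theorem~\ref{thm:below} fails at density $\fb$. The idea is to
move a bump function to infinity in $n+1$ successive directions, and to arrange
that any other asymptotic morphism with the same effect on $K$-theory must move a
bump in the same way. We first check that $n$ parameters are too few to do this.

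\subsection{Orders of growth}
Take an unbounded sequence of length $\fb$ of strictly increasing functions
$\N\to\N$, increasing with respect to eventual domination. Extend each function
to $\R$, piecewise linearly on $[1,\infty)$ and by a constant below $1$. We
obtain a set $\cH$ of $\fb$ continuous non-decreasing functions with
$h(t)\geqslant t$, having the following properties.
\begin{enumerate}[(H1)]
\item Any countably many members of $\cH$ are eventually dominated by a single
member.
\item Given real sequences $a_k\to\infty$ and $c_k$, there is $h\in\cH$ with
$h(a_k)\geqslant c_k$ for infinitely many $k$.
\end{enumerate}
The first holds as $\fb$ is regular and uncountable. For the second, let $k(m)$
be least with $a_{k(m)}\geqslant m$. Some $h\in\cH$ has $h(m)\geqslant c_{k(m)}$
for infinitely many $m$, and then $h(a_{k(m)})\geqslant c_{k(m)}$ for those $m$,
while $k(m)\to\infty$.

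Call $P\subset\N^n$ \emph{positive} if it is not the case that almost all points
lie outside $P$. For $n=0$ this means that $P$ is non-empty. For $n\geqslant1$ it
means that infinitely many of the sections $P_k=\{t\in\N^{n-1}:(k,t)\in P\}$ are
positive. A statement holds \emph{almost everywhere} on $P$ if the points of $P$
at which it fails do not form a positive set.

The next lemma is a form of the fact, going back to Kat\v etov~\cite{Katetov},
that the iterated Fr\'echet filters strictly increase in complexity.

\begin{Lemma}\label{lem:growth}
Let $n\geqslant0$ and let $P\subset\N^n$ be positive. There are no functions
$y_1,\dots,y_{n+1}\colon P\to\R$ such that:
\begin{enumerate}[(a)]
\item for each $c\in\N$, we have $y_1>c$ almost everywhere on $P$; and
\item for each $h\in\cH$ and $1\leqslant j\leqslant n$, we have
$y_{j+1}>h(y_j)$ almost everywhere on $P$.
\end{enumerate}
\end{Lemma}
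\begin{proof}
We use induction on $n$. For $n=0$, (a) is impossible. Let $n\geqslant1$ and
suppose that such functions exist. Let $N_0$ be the infinite set of $k$ with
$P_k$ positive. Let $N_1$ consist of those $k\in N_0$ for which there is a $c_k$
with $y_2\leqslant c_k$ on a positive subset of $P_k$.

Suppose $N_1$ is infinite. By (a) there are $a_k\to\infty$ such that $y_1>a_k$
almost everywhere on $P_k$, for all large $k$. By (H2), some $h$ has
$h(a_k)\geqslant c_k$ for infinitely many $k\in N_1$. For each large such $k$ we
have $y_2\leqslant h(y_1)$ on a positive subset of $P_k$, contradicting (b).

So $N_0\setminus N_1$ is infinite. For $k$ in this set, $y_2$ satisfies (a) on
$P_k$. By induction there is a least $j=j(k)$ in $\{2,\dots,n\}$ such that, for
some $h_k\in\cH$, we have $y_{j+1}\leqslant h_k(y_j)$ on a positive subset of
$P_k$. (If $n=1$ this is already absurd.) By minimality, $y_j\geqslant y_2$
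almost everywhere on $P_k$, so $y_j$ too satisfies (a) there. Hence, if
$h\in\cH$ eventually dominates all the $h_k$, then $y_{j+1}\leqslant h(y_j)$ on a
positive subset of $P_k$. Some value of $j$ occurs for infinitely many $k$, and
this again contradicts (b).
\end{proof}

\subsection{The target space}
Fix $n\geqslant1$ and an odd $d\geqslant n+1$, and let $Z=\R^d\cup\{\infty\}$ be
the $d$-sphere. Consider the closed subsets
\begin{equation}\label{eq:closed}
\{y:y_1\leqslant c\}\cup\{\infty\}\qquad\text{and}\qquad
\{y:y_{j+1}\leqslant h(y_j)\}\cup\{\infty\}
\end{equation}
of $Z$, for $c\in\N$, $h\in\cH$ and $1\leqslant j\leqslant n$. List them as
$(F_\lambda)_{\lambda\in\Lambda}$ with $|\Lambda|=\fb$, in such a way that each
occurs uncountably often. Let $\Lambda^+=\Lambda\cup\{*\}$ be the one-point
compactification of the discrete space $\Lambda$, and put
\[
Y=(Z\times\{*\})\cup\bigcup_{\lambda\in\Lambda}(F_\lambda\times\{\lambda\})
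\subset Z\times\Lambda^+.
\]
This is a closed subspace, and so is compact; it is a variant of the Alexandroff
duplicate. On any space over $\Lambda^+$, we write $\delta_\lambda$ for the
characteristic function of the clopen fibre over $\lambda\in\Lambda$.

We regard $t\in[1,\infty)^{n+1}$ as a point of $\R^d$ by appending zeros, and
write $U(t)$ for the open unit ball about it. This ball misses the first set in
\eqref{eq:closed} once $t_1>c+1$, and the second once $t_{j+1}>h(t_j+1)+1$. Thus
for each $\lambda$,
\begin{equation}\label{eq:miss}
U(t)\cap F_\lambda=\emptyset\quad\text{for almost all }t\in[1,\infty)^{n+1}.
\end{equation}
With only $n$ parameters, we have by contrast:

\begin{Lemma}\label{lem:bump}
Let $M$ be a point or $[0,1]$, and let $f_k\colon Y\times M\to\R$ be continuous
for $k\in\N^n$. Suppose that, for each $\lambda$, we have $f_k<1$ on
$F_\lambda\times\{\lambda\}\times M$ for almost all $k$. Then $f_k<1$ on
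$Z\times\{*\}\times M$ for almost all $k$.
\end{Lemma}
\begin{proof}
If not, there are points with $f_k(y(k),*,m(k))\geqslant1$ for all $k$ in a
positive set $P$. Extend each $f_k$ continuously to $Z\times\Lambda^+\times M$.
Then $f_k(\cdot,\lambda,\cdot)$ converges uniformly to $f_k(\cdot,*,\cdot)$ as
$\lambda\to*$, so the two are equal for all but countably many $\lambda$.

Each set in \eqref{eq:closed} is therefore $F_\lambda$ for some $\lambda$ at
which this equality holds for every $k$. For such a $\lambda$, the hypothesis
gives $y(k)\notin F_\lambda$ almost everywhere on $P$. In particular we may
discard the $k$ with $y(k)=\infty$, and the coordinates of $y(k)$ then contradict
Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Failure of surjectivity}
Let $\Delta\subset\R^{d+1}$ be the closed unit ball, $\Sigma$ its boundary, and
$o\in\Sigma$ a base point. Choose a map $b\colon Z\to\Sigma$ of degree one which
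is constant at $o$ outside the open unit ball, and put $b_t(y)=b(y-t)$. The
assignment $t\mapsto b_t$ is uniformly continuous for the supremum metric. Let
\[
X=(\Sigma\times\{*\})\cup(\{o\}\times\Lambda)\subset\Sigma\times\Lambda^+.
\]

\begin{Prop}\label{prop:surj}
There is an $(n+1)$-asymptotic morphism $\psi$ from $C(X)$ to $C(Y)$ such that no
$n$-asymptotic morphism induces $\psi_*$.
\end{Prop}
\begin{proof}
Define $\Psi\colon C(\Sigma\times\Lambda^+)\to\fT^{n+1}C(Y)$ by
$\Psi(a)(t)(y,\lambda)=a(b_t(y),\lambda)$. The ideal of functions vanishing on
$X$ is the closed span of the $a\otimes\delta_\lambda$ with $a(o)=0$. By
\eqref{eq:miss}, $\Psi(a\otimes\delta_\lambda)(t)=0$ for almost all $t$. So
$\Psi$ induces $\psi\colon C(X)\to\fA^{n+1}C(Y)$.

Let $1+g\in M_m(C(\Sigma))$ be a unitary generating $K_1(C(\Sigma))$, with
$g(o)=0$. We regard $g$ as a function on $X$, so that $g\delta_\lambda=0$ for all
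$\lambda$. By Lemma~\ref{lem:K}, $\psi_*[\delta_\lambda]=[\delta_\lambda]$, and
$\psi_*[1+g]$ restricts to a non-zero class on $Z\times\{*\}$.

Suppose that $\varphi\colon C(X)\to\fA^nC(Y)$ has $\varphi_*=\psi_*$. A
projection in $C(Y)$ is determined by its class in $K_0$, as we see on evaluating
at points. So Lemma~\ref{lem:K}(ii) shows that the constant function
$\delta_\lambda$ lifts $\varphi(\delta_\lambda)$. If $f$ lifts $\varphi(g)$, then
$f\delta_\lambda$ lifts $\varphi(g\delta_\lambda)=0$. Thus for each $\lambda$ we
have $\norm{f(k)\delta_\lambda}<1$ for almost all $k\in\N^n$.

By Lemma~\ref{lem:bump}, applied to the pointwise norm of $f(k)$, this norm is
less than $1$ on $Z\times\{*\}$ for almost all $k$. But then $1+f(k)$ has trivial
class on $Z\times\{*\}$, contradicting Lemma~\ref{lem:K}(i).
\end{proof}

\subsection{Failure of injectivity}
Now let
\[
X'=(\Delta\times\{*\})\cup(\Sigma\times\Lambda)\subset\Delta\times\Lambda^+,
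\]
and let $\varphi_0,\varphi_1\colon C(X')\to C(Y)$ be the homomorphisms induced by
$(y,\lambda)\mapsto(o,\lambda)$ and $(y,\lambda)\mapsto(b(y),\lambda)$. We view
them as $m$-asymptotic morphisms, for any $m$, by composing with $\alpha$.

\begin{Prop}\label{prop:inj}
The homomorphisms $\varphi_0$ and $\varphi_1$ are $(n+1)$-homotopic, but not
$n$-homotopic.
\end{Prop}
\begin{proof}
For $t\in[1,\infty)^{n+1}$, define a homotopy
$G_t\colon Z\times[0,1]\to\Delta$ from $o$ to $b$ by
\[
G_t(y,s)=\begin{cases}(1-2s)\,o+2s\,b_t(y)&\text{if }s\leqslant\frac12,\\
b_{(2-2s)t}(y)&\text{if }s\geqslant\frac12.\end{cases}
\]
This is uniformly continuous in $t$, and so defines, as before, a homomorphism
$C(\Delta\times\Lambda^+)\to\fT^{n+1}IC(Y)$. The ideal of $X'$ is the closed span
of the $a\otimes\delta_\lambda$ with $a|_\Sigma=0$, and $G_t(y,s)\in\Sigma$
whenever $y\notin U(t)$. So by \eqref{eq:miss} we obtain an $(n+1)$-homotopy from
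$\varphi_0$ to $\varphi_1$.

Suppose that $\theta\colon C(X')\to\fA^nC(Y\times[0,1])$ is an $n$-homotopy
between them. Evaluation at $0$ is invertible on $K$-theory, so
$\theta_*[\delta_\lambda]=[\delta_\lambda]$. As before, it follows that
$\delta_\lambda$ lifts $\theta(\delta_\lambda)$.

Let $x\colon X'\to\R^{d+1}$ be the projection to $\Delta$. Choosing self-adjoint
lifts of the images of its coordinates, we obtain maps
$z_k\colon Y\times[0,1]\to\R^{d+1}$ for $k\in\N^n$. Since
$\delta_\lambda=|x|^2\delta_\lambda$, we have $1-|z_k|^2<1$ on the fibre over
$\lambda$ for almost all $k$. By Lemma~\ref{lem:bump}, $z_k$ is nowhere zero on
$Z\times\{*\}\times[0,1]$ for almost all $k$. But for almost all $k$, the two
ends of $z_k$ are at distance less than $1$ from $o$ and from $b$ respectively.
So $b$ is null-homotopic in $\R^{d+1}\setminus\{0\}$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:tower}
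There are commutative $C^*$-algebras $A$ and $C$ of density $\fb$ such that, for
every $n\geqslant1$, the map $\as{A,C}_n\to\as{A,C}_{n+1}$ is neither injective
nor surjective.
\end{Thm}
\begin{proof}
The spaces $X$, $X'$ and $Y$ have weight $\fb$. Let $A$ be the $c_0$-sum over all
$n$ of the algebras $C(X)\oplus C(X')$, and $C$ that of the algebras $C(Y)$. The
map $\as{A,C}_n\to\as{A,C}_{n+1}$ has the corresponding maps for $(C(X),C(Y))$
and $(C(X'),C(Y))$ as retracts. Now apply Propositions~\ref{prop:surj}
and~\ref{prop:inj}.
\end{proof}

\begin{Cor}\label{cor:nocomp}
There are asymptotic morphisms $\varphi\colon A\to\fA B$ and
$\chi\colon B\to\fA C$ between unital commutative $C^*$-algebras, with $A$ of
density $\fb$, such that no asymptotic morphism from $A$ to $C$ induces
$\chi_*\varphi_*$.
\end{Cor}
\begin{proof}
Take $\psi\colon A\to\fA^2C$ as in Proposition~\ref{prop:surj} with $n=1$, and
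put $B=\fA C$, $\varphi=\psi$ and $\chi=1_{\fA C}$.
\end{proof}

Together with Theorem~\ref{thm:below}, this shows that the composition of
Connes and Higson extends to all algebras of density $\aleph_1$ if and only if
$\fb>\aleph_1$.

\section{Composition after suspension and stabilisation}\label{sec:stable}
The preceding arguments use that $\delta_\lambda$ is the only projection in its
$K$-theory class, and this is lost on tensoring with $\K$. We now describe an
obstruction which survives. Recall that a \emph{$\lambda$-set} is a separable
metrisable space in which every countable subset is a $G_\delta$;
see~\cite{Miller84}.

\subsection{A homomorphism of $K$-groups}
Fix an infinite subset $\Omega\subset\R$, and let $\Omega'$ be the set of
injective sequences $c=(c_1,c_2,\dots)$ in $\Omega$. We write $x\in c$ to mean
that $x$ is a term of $c$. Let $A_\Omega$ be the algebra of continuous functions
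on the torus $\T^{\Omega\sqcup\Omega'}$ which vanish at the identity, and write
$u_x$ and $v_c$ for the coordinate functions. A homomorphism $A_\Omega\to B$
amounts to a family of commuting unitaries in $1+B$, indexed by
$\Omega\sqcup\Omega'$.

By the K\"unneth theorem and continuity, the $K$-theory ring of the torus is the
exterior algebra on the classes $[u_x]$ and $[v_c]$. So the monomials of positive
degree give a basis of $K_*(A_\Omega)$.

Let $z,w$ be the coordinates on $\T^2$, let $D=C(\T^2)\otimes\K$, and let
$\beta=[z][w]\in K_0(D)$. Define $\theta\colon K_*(A_\Omega)\to K_*(D)$ by
\[
\theta([u_x][v_c])=\begin{cases}\beta&\text{if }x\in c,\\
0&\text{otherwise,}\end{cases}
\]
and by $\theta=0$ on monomials not of the form $\pm[u_x][v_c]$.

\subsection{Constructing asymptotic morphisms}
Given a set $\Gamma$, we write $B_\Gamma=c_0(\Gamma)\otimes M_3(C(\T^2))$, and
$\beta_\gamma\in K_0(B_\Gamma)$ for the copy of $\beta$ in the summand $\gamma$.

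\begin{Lemma}\label{lem:blocks}
Suppose given, for each $\gamma\in\Gamma$, subsets $P_\gamma\subset\Omega$ and
$Q_\gamma\subset\Omega'$, a number $n_\gamma\in\N$ and a sign
$\sigma_\gamma=\pm1$. Assume that:
\begin{enumerate}[(a)]
\item for each $n$, each $x$ lies in only finitely many $P_\gamma$ with
$n_\gamma\leqslant n$, and each $c$ in only finitely many $Q_\gamma$ with
$n_\gamma\leqslant n$;
\item each pair $(x,c)$ lies in only finitely many $P_\gamma\times Q_\gamma$.
\end{enumerate}
Then there is an asymptotic morphism $\varphi\colon A_\Omega\to\fA B_\Gamma$ with
\[
\varphi_*([u_x][v_c])=\sum_{\gamma\,:\,(x,c)\in P_\gamma\times Q_\gamma}
\sigma_\gamma\beta_\gamma,
\]
and with $\varphi_*=0$ on all monomials not of the form $\pm[u_x][v_c]$.
\end{Lemma}
\begin{proof}
The unitaries $U=\mathrm{diag}(z,\bar z,1)$ and $V=\mathrm{diag}(w,1,\bar w)$
commute. By the usual rotation, each is connected to $1$ in the unitary group of
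$M_3(C(\T^2))$. Choose paths of unitaries $U_\tau$ and $V_\tau$ which equal $1$
for $\tau\leqslant0$, and equal $U$ and $V$ for $\tau\geqslant1$. They need not
commute for $0<\tau<1$.

Let $u_x(t)$ have $\gamma$-component $U_{t-n_\gamma}$ if $x\in P_\gamma$, and $1$
otherwise. Let $v_c(t)$ have $\gamma$-component $V_{t-n_\gamma}^{\sigma_\gamma}$
if $c\in Q_\gamma$, and $1$ otherwise. By (a), these are continuous paths of
unitaries in $1+B_\Gamma$. For each $t$, the $u_x(t)$ commute with one another,
as do the $v_c(t)$. By (b), $u_x(t)$ commutes with $v_c(t)$ for all large $t$. So
these paths define an asymptotic morphism $\varphi$.

Fix finitely many of the generators, and an integer $T$ exceeding every
$n_\gamma$ for which $P_\gamma\times Q_\gamma$ contains a pair of their indices.
For $t\geqslant T$ the corresponding unitaries commute exactly. So on monomials
in these generators, $\varphi_*$ is induced by the homomorphism obtained at
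$t=T$.

The $\gamma$-component of this homomorphism is zero if $n_\gamma\geqslant T$.
Otherwise it is the direct sum of three homomorphisms to $C(\T^2)$. These send
the $u_x$ with $x\in P_\gamma$ to $z$, $\bar z$ and $1$ respectively; the $v_c$
with $c\in Q_\gamma$ to $w^{\sigma_\gamma}$, $1$ and $w^{-\sigma_\gamma}$; and
the other generators to $1$. Each of the three is induced by a map of tori, and
so is multiplicative on $K$-theory. Their contributions cancel in degree one, and
vanish in degrees above two. In degree two only the first contributes. It sends
$[u_x][v_c]$ to $\sigma_\gamma\beta$ when $(x,c)\in P_\gamma\times Q_\gamma$, and
kills the remaining basis elements.
\end{proof}

\begin{Prop}\label{prop:pair}
There are asymptotic morphisms $\varphi\colon A_\Omega\to\fA B$ and
$\psi\colon B\to\fA D$ with $\psi_*\varphi_*=\theta$.
\end{Prop}
\begin{proof}
Let $\Gamma=\N\times\Omega$, and for $\gamma=(n,y)$ put $P_\gamma=\{y\}$,
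$Q_\gamma=\{c:c_n=y\}$, $n_\gamma=n$ and $\sigma_\gamma=1$. Condition (a) is
clear. A pair $(x,c)$ lies in exactly one $P_\gamma\times Q_\gamma$ if $x\in c$,
and in none otherwise. So Lemma~\ref{lem:blocks} gives $\varphi$, with
$B=B_\Gamma$.

Let $p_y(t)$ be the projection of $L^2(\R)$ onto the line spanned by the
characteristic function of $[ty,ty+1]$. It is norm-continuous in $t$, and
$p_y(t)p_{y'}(t)=0$ once $t|y-y'|\geqslant1$. Identify $D$ with
$M_3(C(\T^2))\otimes\K(\ell^2)\otimes\K(L^2(\R))$. The homomorphisms
$M_3(C(\T^2))\to\fA D$ given by $m\mapsto m\otimes e_{nn}\otimes p_y(t)$, for
$(n,y)\in\Gamma$, have pairwise orthogonal ranges. They therefore combine to give
$\psi\colon B_\Gamma\to\fA D$, and $\psi_*\beta_\gamma=\beta$ for every $\gamma$.
\end{proof}

\subsection{Composites and $\lambda$-sets}
In what follows we identify $K_{*+1}(SA\otimes\K)$ with $K_*(A)$ in the usual
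way.

\begin{Thm}\label{thm:lambda}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\theta$ is induced by an asymptotic morphism from $A_\Omega$ to $D$;
\item $\theta$ is induced by an asymptotic morphism from $SA_\Omega\otimes\K$ to
$SD\otimes\K$;
\item there is a $\lambda$-set of the same cardinality as $\Omega$.
\end{enumerate}
\end{Thm}
\begin{proof}
That (i) implies (ii) follows on tensoring with the identity of $S\K$.

Assume (ii). Restricting to $SA_\Omega\otimes e$, we have an asymptotic morphism
$\eta$ from $SA_\Omega$ to the separable algebra $D'=SD\otimes\K$ which induces
$\theta$.

Let $A_0\subset C(\T^2)$ be the ideal of functions vanishing at the identity. The
subalgebras $SC^*(z-1)$ and $SC^*(w-1)$ generate $SA_0$, because every element of
$C_0(0,1)$ is a product of two others. Since invertibility is an open condition,
we may represent $[z][w]\in K_0(A_0)=K_1(SA_0)$ by an invertible matrix
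$1+p(a,b)$. Here $a$ and $b$ are $r$-tuples from the first and second subalgebra
respectively, and $p$ is a matrix of non-commutative polynomials without constant
term.

Substituting $u_x$ for $z$ and $v_c$ for $w$, we obtain tuples $a^x$ and $b^c$ in
$SA_\Omega$, the first depending only on $x$ and the second only on $c$, such
that $1+p(a^x,b^c)$ represents $[u_x][v_c]$. Choose lifts $a^x(t)$ and $b^c(t)$
of their images under $\eta$. Then $p(a^x(t),b^c(t))$ lifts $\eta(p(a^x,b^c))$.
By Lemma~\ref{lem:K}(i), for all large $k$ the matrix $1+p(a^x(k),b^c(k))$ is
invertible, and its class is non-zero just when $x\in c$.

Let $\Pi=\prod_{k\in\N}(D')^r$, a separable metrisable space, and define
$\xi\colon\Omega\to\Pi$ by $\xi(x)=(a^x(k))_k$. The sets
\[
O^c_k=\{\zeta\in\Pi:1+p(\zeta_k,b^c(k))\text{ is invertible, with non-zero
class in }K_1(D')\}
\]
are open, and we have just seen that
\[
x\in c\quad\Longleftrightarrow\quad
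\xi(x)\in\bigcap_m\bigcup_{k\geqslant m}O^c_k.
\]
Any two distinct points of $\Omega$ are distinguished by membership of some $c$,
so $\xi$ is injective. Every countably infinite subset of $\xi(\Omega)$ is a
$G_\delta$ in $\xi(\Omega)$ by the displayed equivalence, and finite subsets are
so automatically. This proves (iii).

Finally, assume (iii). The characteristic functions of a countable base embed a
$\lambda$-set, as a set, in $2^\N$. The induced topology is finer than the
original one, and so the image is again a $\lambda$-set. We may thus choose an
injection $\xi\colon\Omega\to2^\N$ whose image $X$ is a $\lambda$-set.

For $c\in\Omega'$, both $X_c=\{\xi(x):x\in c\}$ and its complement are $F_\sigma$
in $X$. So $X$ is covered by relatively closed sets $E_1,E_2,\dots$, each
contained in $X_c$ or disjoint from it. For a non-empty binary string $s$, put
$g_c(s)=1$ if some $E_k$ contains a point extending $s$ and the first such $E_k$
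is contained in $X_c$. Put $g_c(s)=0$ otherwise, and for the empty string. Given
$x$, let $E_k$ be the first of the sets to contain $\xi(x)$. For large $n$, no
point of $E_1\cup\dots\cup E_{k-1}$ extends $\xi(x)|n$. So $g_c(\xi(x)|n)$ is
eventually $1$ if $x\in c$, and eventually $0$ if not.

Let $\Gamma$ be the set of pairs $\gamma=(s,\sigma)$ of a non-empty string and a
sign. Let $n_\gamma$ be the length of $s$, let $\sigma_\gamma=\sigma$, and put
\[
P_\gamma=\{x:\xi(x)\text{ extends }s\},\qquad
Q_\gamma=\{c:g_c(s)-g_c(s^-)=\sigma\},
\]
where $s^-$ is $s$ with its last digit removed. Condition (a) of
Lemma~\ref{lem:blocks} holds since only finitely many $\gamma$ have
$n_\gamma\leqslant n$. Condition (b) holds since $g_c(\xi(x)|n)$ is eventually
constant. Moreover, the sum of the $\sigma_\gamma$ with
$(x,c)\in P_\gamma\times Q_\gamma$ telescopes to the eventual value. As $\Gamma$
is countable, there is a diagonal embedding $B_\Gamma\to D$ which sends each
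$\beta_\gamma$ to $\beta$. Composing it with the asymptotic morphism of
Lemma~\ref{lem:blocks} gives (i).
\end{proof}

\begin{Cor}\label{cor:indep}
For $\Omega=\R$, the conditions of Theorem~\ref{thm:lambda} are independent of
ZFC. It is consistent with ZFC that
\[
\as{SA_\R\otimes\K,SD\otimes\K}_1\to E(A_\R,D)
\]
is not surjective.
\end{Cor}
\begin{proof}
There is always a $\lambda$-set of cardinality $\aleph_1$, and every
$\lambda$-set of reals is perfectly meagre; see~\cite{Miller84}. So (iii) follows
from the continuum hypothesis. On the other hand, Miller~\cite{Miller83} showed
that in the iterated perfect set model, where $\fc=\aleph_2$, every perfectly
meagre set has cardinality at most $\aleph_1$. As we saw above, any $\lambda$-set
has the same cardinality as one in the Cantor set, and so (iii) fails in that
model. By Proposition~\ref{prop:pair}, $\theta$ is always induced by an element
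of $E(A_\R,D)$; when (ii) fails, this element is not in the image.
\end{proof}

\begin{Rk}
The proof that (ii) implies (iii) uses only that the target is separable, and
that $[u_x][v_c]$ has non-zero image just when $x\in c$. Composing with an
element of $E(D,\C)$ which is non-zero on $\beta$, we see that the second
assertion of Corollary~\ref{cor:indep} also holds with $\C$ in place of $D$.
\end{Rk}

\section{Exact sequences}\label{sec:exact}
Passing to the colimit over $n$ restores composition. We conclude by showing that
it does not restore exactness. The reason is that $\fA^nR$ is never much larger
than $R$. A continuous function on an interval is determined by its values at the
rationals, so if $R$ has cardinality at most $\fc$, then so do $IR$, $SR$,
$R\otimes\K$ and $\fA R$.

\subsection{Two mapping cones}
Let $\Gamma$ be a set of cardinality $\fc$, let $L=c_0(\Gamma)$, and let
$\pi\colon\ell^\infty(\Gamma)\to\ell^\infty(\Gamma)/L$ be the quotient map. The
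algebra $L$ has cardinality $\fc$. We write $\delta_\gamma\in L$ for its minimal
projections. The mapping cone of $\pi$ is
\[
B=\{(a,g)\in\ell^\infty(\Gamma)\oplus I(\ell^\infty(\Gamma)/L):
g(0)=0,\ g(1)=\pi(a)\}.
\]
It contains $L$ as the ideal of pairs $(a,0)$, and the quotient
$B/L\cong C_0((0,1],\ell^\infty(\Gamma)/L)$ is contractible. Excision for $\pi$
is the assertion that $L\to B$ is invertible in $E$-theory.

The mapping cone of this inclusion is in turn
\[
C=\{f\in IB:f(0)=0,\ f(1)\in L\}.
\]
It is commutative, and fits into two short exact sequences
\begin{gather}
0\to C_0((0,1],L)\to C\to S(B/L)\to0,\label{eq:contr}\\
0\to SB\to C\to L\to0.\label{eq:cone}
\end{gather}
Both of the outer terms in \eqref{eq:contr} are contractible.

\begin{Lemma}\label{lem:small}
Let $m\geqslant1$, and let $\eta\colon S^mB\otimes\K\to R$ be a homomorphism to a
$C^*$-algebra of cardinality at most $\fc$. Then $\eta$ vanishes on
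$S^m(\C\delta_\gamma)\otimes e$ for some $\gamma\in\Gamma$.
\end{Lemma}
\begin{proof}
For $W\subset\Gamma$ with characteristic function $1_W$, let
$b_W=(1_W,\,s\mapsto s\pi(1_W))\in B$. Then $b_W\delta_\gamma$ is $\delta_\gamma$
if $\gamma\in W$, and is zero otherwise. Fix a nowhere vanishing
$h\in C_0((0,1)^m)$. There are $2^\fc$ subsets $W$, so
\[
\eta(h\otimes b_W\otimes e)=\eta(h\otimes b_{W'}\otimes e)
\]
for some $W\neq W'$. We may suppose that there is $\gamma\in W\setminus W'$.
Multiplying by $\eta(h'\otimes\delta_\gamma\otimes e)$ gives
$\eta(hh'\otimes\delta_\gamma\otimes e)=0$ for every $h'\in C_0((0,1)^m)$, and
the products $hh'$ are dense.
\end{proof}

\subsection{Failure of excision and of half-exactness}
\begin{Thm}\label{thm:exact}
In the $E$-theory of Guentner, Higson and Trout:
\begin{enumerate}[(i)]
\item the inclusion $L\to B$ is not invertible;
\item $E(C,C)\neq0$;
\item neither $E(C,-)$ nor $E(-,C)$ is half-exact on the extension
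\eqref{eq:contr}.
\end{enumerate}
\end{Thm}
\begin{proof}
Write $R^s$ for $SR\otimes\K$.

An inverse in (i) would be represented by some $\eta\colon B^s\to\fA^n(L^s)$, and
would satisfy $\eta_*[\delta_\gamma]=[\delta_\gamma]\neq0$ for every $\gamma$. As
$\fA^n(L^s)$ has cardinality $\fc$, this contradicts Lemma~\ref{lem:small}.

For (ii), suppose that the identity of $C$ is zero in $E(C,C)$. Then for some $n$
there is an $n$-homotopy $H\colon C^s\to\fA^nI(C^s)$ from the identity of $C^s$
to zero. The functors $(-)^s$, $I$ and $\fA$ are exact, so \eqref{eq:cone} gives
an exact sequence
\[
0\to\fA^nI((SB)^s)\to\fA^nI(C^s)\xrightarrow{\ q\ }\fA^nI(L^s)\to0
\]
whose last term has cardinality $\fc$. Apply Lemma~\ref{lem:small} to the
restriction of $qH$ to $(SB)^s=S^2B\otimes\K$. We find that $qH$ vanishes on
$R=S^2(\C\delta_\gamma)\otimes e$ for some $\gamma$.

The restriction of $H$ to $R$ therefore takes values in $\fA^nI((SB)^s)$. Since
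$\fA^n$ preserves injections, it is an $n$-homotopy from the inclusion
$R\to S^2B\otimes\K$ to zero, and so this inclusion is zero on $K$-theory. But
the character $(a,g)\mapsto a(\gamma)$ of $B$ sends $\delta_\gamma$ to $1$, so
the inclusion is injective on $K_0(R)\cong\mathbb Z$. This is a contradiction.

Finally, $E$ vanishes when either of its arguments is contractible. So
half-exactness on \eqref{eq:contr}, in either variable, would force $E(C,C)=0$.
Thus (iii) follows from (ii).
\end{proof}

The algebra $C$ is zero in any homotopy invariant and half-exact bivariant
theory, and in particular in those of~\cite{Wulff} and~\cite{Bunke}. So these
theories differ from that of~\cite{GHT} already on commutative $C^*$-algebras.

\begin{thebibliography}{99}
\bibitem{Blass} A.~Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in Handbook of Set Theory, Springer, 2010, 395--489.
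\bibitem{Bunke} U.~Bunke, \emph{$KK$- and $E$-theory via homotopy theory},
arXiv:2304.12607.
\bibitem{Choi} I.~Choi, \emph{Analytic Kasparov product for non-separable
$C^*$-algebras}, arXiv:2610.40351.
\bibitem{CH} A.~Connes and N.~Higson, \emph{D\'eformations, morphismes
asymptotiques et $K$-th\'eorie bivariante}, C.~R. Acad. Sci. Paris S\'er.~I Math.
\textbf{311} (1990), 101--106.
\bibitem{GHT} E.~Guentner, N.~Higson and J.~Trout, \emph{Equivariant $E$-theory
for $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~703.
\bibitem{Katetov} M.~Kat\v etov, \emph{On descriptive classification of
functions}, in General Topology and its Relations to Modern Analysis and
Algebra~III, Academia, Prague, 1972, 235--242.
\bibitem{Makeev} G.~S. Makeev, \emph{On generalized morphisms associated with
endofunctors of $C^*$-algebras}, arXiv:2509.02001.
\bibitem{Miller83} A.~W. Miller, \emph{Mapping a set of reals onto the reals},
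J.~Symbolic Logic \textbf{48} (1983), 575--584.
\bibitem{Miller84} A.~W. Miller, \emph{Special subsets of the real line}, in
Handbook of Set-Theoretic Topology, North-Holland, 1984, 201--233.
\bibitem{Wulff} C.~Wulff, \emph{Generalized asymptotic algebras and $E$-theory
for non-separable $C^*$-algebras}, arXiv:2212.07216.
\end{thebibliography}
\end{document}
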